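\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=2.1cm]{geometry}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ip}{\langle\cdot,\cdot\rangle}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\zz}{\mathfrak z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\KY}{\mathcal{KY}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}

\title[Killing-Yano 2-forms on nilpotent and solvable groups]{Killing-Yano 2-forms on nilpotent and completely solvable Lie groups}
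\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the left invariant Killing-Yano (KY) $2$-forms on all unimodular completely solvable Lie groups with a left invariant metric, and in particular on nilpotent Lie groups of any step. Every such form is supported on a direct factor which is a complex Lie group, abelian or $2$-step nilpotent. The proof rests on a sharp inequality for the trace of the Cartan-Killing form, valid on every unimodular Lie algebra with a KY tensor. We also show that all KY $2$-forms on compact quotients of these groups are invariant. In particular, an irreducible nilpotent Lie group of step at least three carries no non-zero KY $2$-form, invariant or not.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a Riemannian manifold with Levi-Civita connection $\nabla$, and write a $2$-form on $M$ as $\omega=g(T\cdot,\cdot)$ with $T$ skew-symmetric. One says that $\omega$ is a \emph{Killing-Yano} $2$-form (KY for short), or that $T$ is a KY tensor, when
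\begin{equation}\label{KY}
(\nabla_XT)X=0
\end{equation}
for every vector field $X$. Equivalently, $\nabla\omega$ is a $3$-form; equivalently again, $T\dot\gamma$ is parallel along every geodesic $\gamma$.

These forms go back to Yano \cite{Yano}. Each of them gives the quadratic first integral $|T\dot\gamma|^2$ of the geodesic flow, and integrals of this kind are important in general relativity \cite{WP}. When $T^2=-\operatorname{Id}$, equation \eqref{KY} is the nearly K\"ahler condition. Non-parallel solutions are scarce. There are none on compact quaternion-K\"ahler manifolds \cite{MS}, and on compact simply connected symmetric spaces they require a sphere as a factor \cite{BMS}.

Barberis, Dotti and Santill\'an \cite{BDS} looked for examples among Lie groups with left invariant metrics. They characterized the KY tensors on a $2$-step nilpotent metric Lie algebra by an algebraic condition which amounts to
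\begin{equation}\label{three}
T[x,y]=3[Tx,y]\qquad\text{for all }x,y.
\end{equation}
Andrada and Dotti \cite{AD2}, and independently del Barco and Moroianu \cite{dBM1}, deduced that a $2$-step nilpotent group with an invertible left invariant KY tensor is a complex Lie group. The dimension of the space of solutions is computed in \cite{dBM1}. Less was known beyond step two. On nilpotent groups, left invariant Killing forms split along the de Rham factors \cite{dBM2}, and on almost abelian groups left invariant KY $2$-forms are parallel \cite{AD1}; see \cite{survey} for an overview. Andrada and Dotti point out in \cite{AD2} that all known nilpotent examples are $2$-step. As far as we know, it has remained open whether irreducible examples of higher step exist. The argument in step two depends on the fact that $T$ preserves the center, and in higher step this is not evident from the equation.

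Our first goal is to show that no such examples exist. We prove that \eqref{three} characterizes the KY tensors on \emph{every} unimodular completely solvable metric Lie algebra, with no assumption on the step, the metric or the rank of $T$. Our second goal is to remove the hypothesis that the form is left invariant.

The method uses the eigenspaces of $T$ in place of the central series. Traces of the Jacobi identity give linear relations among products of structure constants. They play the part that the vanishing of the scalar curvature plays for K\"ahler metrics on unimodular groups, the case treated by Hano \cite{Hano}. We add these relations to the trace of the Cartan-Killing form, with weights that depend only on the signs of the eigenvalues and the order of their absolute values. Each triple of eigenvectors then contributes a term of fixed sign, by the elementary argument behind Schur's inequality.

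Section 2 fixes the notation and expresses the KY condition in a frame of eigenvectors. Section 3 contains the inequality (Theorem \ref{ineq}). In Section 4 we derive the classification (Theorems \ref{main} and \ref{space}) and discuss its hypotheses. In Section 5 we determine all KY $2$-forms, invariant or not, on compact quotients (Corollary \ref{compact}) and on irreducible nilpotent groups (Theorem \ref{nil}).

\section{KY 2-forms with constant eigenvalues}

\subsection{Metric Lie algebras}
Throughout, $G$ is a connected, simply connected Lie group with a left invariant metric $\ip$. We identify its Lie algebra $\g$ with the space of left invariant vector fields, and we put $\g'=[\g,\g]$. A KY tensor on $\g$ is a left invariant KY tensor on $G$. The algebra $\g$ is \emph{unimodular} if $\tr\ad_x=0$ for all $x$, that is, if left invariant vector fields have zero divergence. It is \emph{completely solvable} if it is solvable and every $\ad_x$ has only real eigenvalues. Nilpotent Lie algebras have both properties. We call $\g$ \emph{irreducible} if it is not an orthogonal direct sum of two non-zero ideals.

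The trace of the Cartan-Killing form with respect to the metric is
\[
\sigma(\g)=\sum_j\tr(\ad_{e_j}^2),
\]
where $\{e_j\}$ is an orthonormal basis. If $\g$ is completely solvable and $\kk$ is a subalgebra with the induced inner product, then
\begin{equation}\label{real}
\sigma(\g)\geq\sigma(\kk).
\end{equation}
Indeed, in a basis adapted to $\kk$ the difference is the sum of the numbers $\tr(\ad_{e_j}^2)$ for $e_j\perp\kk$, and of the traces of $\ad_{e_j}^2$ on $\g/\kk$ for $e_j\in\kk$. All of these are sums of squares of real numbers.

The velocity of a geodesic, translated to $\g$, satisfies $\dot v=\ad_v^*v$. If $\ell:G\to\RR$ is a homomorphism, its gradient $w$ is left invariant and orthogonal to $\g'$. The endomorphism $u\mapsto\nabla_uw$ is then symmetric, and $t\mapsto\exp(tw)$ is a geodesic.

\subsection{KY tensors in an eigenframe}
In Section 5 we will need frames that are not left invariant, so we work for now on any Riemannian manifold. We extend the metric $\CC$-bilinearly. An \emph{eigenframe} for a skew-symmetric tensor $T$ is a set $\F$ of complex vector fields, closed under conjugation and forming a basis at each point, such that
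\[
\la x,\bar y\ra=\delta_{xy},\qquad Tx=ia_xx\qquad(x,y\in\F),
\]
where the $a_x$ are real constants. We put $\F_a=\{x\in\F: a_x=a\}$ and denote its span by $V_a$. Any vector $u$ equals $\sum_{z\in\F}\la u,z\ra\bar z$. A left invariant $T$ always has a left invariant eigenframe.

For $x,y,z\in\F$ let
\[
\Gamma(x,y,z)=\la\nabla_xy,z\ra,\qquad C(x,y,z)=\la[x,y],z\ra=\Gamma(x,y,z)+\Gamma(y,z,x).
\]
The function $\Gamma$ is skew in its last two arguments, and $\la(\nabla_xT)y,z\ra=i(a_y+a_z)\Gamma(x,y,z)$. For a given triple $x,y,z$ we abbreviate
\begin{align*}
(a,b,c)&=(a_x,a_y,a_z),\\
(\Gamma_1,\Gamma_2,\Gamma_3)&=(\Gamma(x,y,z),\Gamma(y,z,x),\Gamma(z,x,y)),\\
(p_1,p_2,p_3)&=(C(y,z,x),C(z,x,y),C(x,y,z))=(\Gamma_2+\Gamma_3,\ \Gamma_3+\Gamma_1,\ \Gamma_1+\Gamma_2).
\end{align*}
Then $T$ is KY if and only if, for every triple,
\begin{equation}\label{frame}
(b+c)\Gamma_1=(c+a)\Gamma_2=(a+b)\Gamma_3.
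\end{equation}
In particular, if $T$ is KY and $a+b=0$, then $\Gamma(x,y,z)=0$ unless $b+c=0$.

The divergence of an endomorphism field $A$ is $\dv A=\sum_j(\nabla_{e_j}A)e_j$.

\begin{lem}\label{basic}
Let $T$ be a KY tensor with an eigenframe $\F$. Then $\ker T$ is involutive, the projection onto each $V_a$ has zero divergence, and
\begin{equation}\label{Za}
\sum_{x\in\F_a}[x,\bar x]=\sum_{x\in\F_a}\big((\dv\bar x)\,x-(\dv x)\,\bar x\big).
\end{equation}
\end{lem}

\begin{proof}
If $a_x=a_y=0\neq a_z$, then $\Gamma(x,y,z)=0$ by \eqref{frame}. This proves the first claim. Also by \eqref{frame}, $\Gamma(x,\bar x,z)=0$ unless $a_x=a_z$. Hence for $z\in\F_a$ we have $\dv z=-\sum_{x\in\F_a}\Gamma(x,\bar x,z)$, and
\[
\sum_{x\in\F_a}\nabla_x\bar x=-\sum_{x\in\F_a}(\dv x)\,\bar x .
\]
This formula and its conjugate give \eqref{Za}. The projection onto $V_a$ is $\sum_{x\in\F_a}\la\cdot,\bar x\ra x$, and its divergence is $\sum_{x\in\F_a}((\dv\bar x)x+\nabla_{\bar x}x)=0$.
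\end{proof}

The next lemma describes the solutions of \eqref{three}. For $2$-step nilpotent algebras it is contained in \cite{BDS,AD2,dBM1}. Recall that a \emph{bi-invariant complex structure} is an endomorphism $J$ with $J^2=-\operatorname{Id}$ and $J[x,y]=[Jx,y]$.

\begin{lem}\label{model}
Let $T$ be a skew-symmetric endomorphism of a metric Lie algebra $\g$. Then \eqref{three} is equivalent to
\begin{equation}\label{graded}
[V_a,V_b]=0\quad(a\neq b),\qquad [V_a,V_a]\subset V_{3a}.
\end{equation}
If these conditions hold, then $T$ is KY and $\g=\ker T\oplus\im T$ is an orthogonal direct sum of ideals. Moreover, $\im T$ is at most $2$-step nilpotent and has an orthogonal bi-invariant complex structure.
\end{lem}

\begin{proof}
Condition \eqref{three} says that $T[x,y]=3ia[x,y]=3ib[x,y]$ for $x\in V_a$, $y\in V_b$, which is \eqref{graded}. Assume it holds. Equation \eqref{frame} is trivial for triples with $p_1=p_2=p_3=0$ or with $a=b=c=0$. For any other triple we have, after a permutation, $a=b\neq0$, $c=-3a$ and $p_1=p_2=0$. Then $\Gamma_1=\Gamma_2=-\Gamma_3$, so \eqref{frame} holds.

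By \eqref{graded}, $\ker T$ and $\im T$ are ideals. Let $x,y\in V_a$ with $a\ne0$, and let $z\in V_b$. If $b\neq3a$, then $[[x,y],z]=0$ by \eqref{graded}. If $b=3a$, then $z$ commutes with $x$ and $y$, and $[[x,y],z]=0$ by the Jacobi identity. Finally, the real endomorphism of $\im T$ which acts on $V_a$ as $i\sgn(a)$ is an orthogonal bi-invariant complex structure.
\end{proof}

\section{KY tensors on unimodular Lie algebras}

Let $T$ be a KY tensor with an eigenframe $\F$. For $x,y,z\in\F$ we define
\[
m(x;y,z)=\re\big(C(x,y,z)\,\overline{C(z,x,y)}\big).
\]
This is symmetric in $y,z$, and it does not change when all three arguments are conjugated. Note that
\begin{equation}\label{quad}
\re\big(C(x,y,z)\,C(\bar x,\bar z,\bar y)\big)=-m(x;y,z).
\end{equation}
Let $\sum'$ denote the sum over all ordered triples in $\F$ except those contained in $\F_0$, and put
\[
\beta=-{\sum}'\,m(x;y,z).
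\]
If $T$ and $\F$ are left invariant, then $\kk=\ker T$ is a subalgebra by Lemma \ref{basic}, and \eqref{quad} gives
\begin{equation}\label{beta}
\beta=\sigma(\g)-\sigma(\kk).
\end{equation}

We now introduce the weights. With $\sgn0=0$, let
\[
h(a,b)=\begin{cases}2\sgn(ab),&|a|<|b|,\\ \sgn(ab),&|a|=|b|,\\ 0,&|a|>|b|.\end{cases}
\]
This function is odd in each variable. For a triple $x,y,z$ we set
\[
W_1=1+h(a,b)+h(a,c),\quad W_2=1+h(b,a)+h(b,c),\quad W_3=1+h(c,a)+h(c,b),
\]
and
\begin{align*}
Q(x,y,z)&=W_1\,m(x;y,z)+W_2\,m(y;z,x)+W_3\,m(z;x,y)\\
&=W_1\re(p_2\bar p_3)+W_2\re(p_1\bar p_3)+W_3\re(p_1\bar p_2).
\end{align*}
Then $Q$ is invariant under permutations of the triple and under its conjugation.

\begin{lem}\label{identity}
We have
\begin{equation}\label{id}
\beta+\frac13{\sum}'\,Q(x,y,z)=2\sum_{a_x\neq0}|\dv x|^2+\dv Y,
\end{equation}
where $Y$ is the real part of a linear combination, with constant coefficients, of vector fields $C(x,y,z)\,u$ with $x,y,z,u\in\F$.
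\end{lem}

\begin{proof}
We write $\equiv$ for equality up to the divergence of such a field $Y$. Observe that $\dv x=-\sum_yC(x,y,\bar y)$. Fix $a\neq0$ and $b$, and put
\[
M(a,b)=\sum_{x\in\F_a,\ y\in\F_b,\ z\in\F}m(x;y,z),\qquad \chi(x)=\sum_{y\in\F_b}C(x,y,\bar y).
\]
For all $x,y\in\F$,
\[
\la[\bar x,[x,y]],\bar y\ra=\bar x\big(C(x,y,\bar y)\big)+\sum_zC(x,y,z)\,C(\bar x,\bar z,\bar y).
\]
Pair the Jacobi identity $[x,[\bar x,y]]-[\bar x,[x,y]]=[[x,\bar x],y]$ with $\bar y$, sum over $x\in\F_a$ and $y\in\F_b$, and take real parts. By \eqref{quad}, the left side becomes
\[
M(a,b)-M(-a,b)+\re\sum_{x\in\F_a}\big(x(\chi(\bar x))-\bar x(\chi(x))\big).
\]
By \eqref{Za}, the right side becomes
\[
\re\sum_{x\in\F_a}\big((\dv\bar x)\chi(x)-(\dv x)\chi(\bar x)\big)-(\delta_{a,b}-\delta_{-a,b})\re\sum_{y\in\F_b}y(\dv\bar y).
\]
The terms containing $\chi$ combine into the divergences of $\chi(\bar x)x$ and $\chi(x)\bar x$. Also, $y(\dv\bar y)=\dv((\dv\bar y)y)-|\dv y|^2$. Therefore
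\[
M(a,b)-M(-a,b)\equiv(\delta_{a,b}-\delta_{-a,b})\sum_{y\in\F_b}|\dv y|^2 .
\]
Multiply by $h(a,b)$ and sum over $a>0$ and all $b$. Since $h$ is odd in each variable and $h(a,a)=1$, we obtain
\[
{\sum}'\,h(a_x,a_y)\,m(x;y,z)\equiv\sum_{a_x\neq0}|\dv x|^2 .
\]
The same holds with $h(a_x,a_z)$, by the symmetry of $m$. Finally,
\[
\frac13{\sum}'\,Q={\sum}'\,\big(1+h(a_x,a_y)+h(a_x,a_z)\big)\,m(x;y,z),
\]
and \eqref{id} follows.
\end{proof}

\begin{lem}\label{positive}
Let $x,y,z\in\F$ be a triple not contained in $\F_0$. Then $Q(x,y,z)\geq0$. Equality holds at a point if and only if either $p_1=p_2=p_3=0$ there, or, after a permutation of the triple, $a=b$ and $c=-3a$. In the latter case $p_1=p_2=0$.
\end{lem}

\begin{proof}
We distinguish two cases.

\emph{Case 1: two of $a,b,c$ add up to zero.} We may assume $b+c=0$, so the three terms of \eqref{frame} vanish. If $|a|\neq|b|$, then $\Gamma_2=\Gamma_3=0$ and $W_1=1$. Hence $p_1=0$, $p_2=p_3=\Gamma_1$ and
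\[
Q=|\Gamma_1|^2.
\]
If $|a|=|b|$, we may assume $a=b=-c\neq0$. Then $\Gamma_3=0$ and $(W_1,W_2,W_3)=(1,1,-1)$. Hence $(p_1,p_2,p_3)=(\Gamma_2,\Gamma_1,\Gamma_1+\Gamma_2)$ and
\[
Q=|\Gamma_1|^2+|\Gamma_2|^2+\re(\Gamma_1\bar\Gamma_2).
\]
In both situations $Q>0$ unless all the $p_j$ vanish.

\emph{Case 2: no two of $a,b,c$ add up to zero.} Let $\varphi$ be the common value in \eqref{frame}, and put
\[
\kappa=\frac{\varphi}{(a+b)(b+c)(c+a)},\qquad s=a+b+c,\qquad (t_1,t_2,t_3)=(s^2-a^2,\ s^2-b^2,\ s^2-c^2).
\]
Then $p_1=\varphi\left(\frac1{c+a}+\frac1{a+b}\right)=\kappa t_1$, and likewise $p_2=\kappa t_2$ and $p_3=\kappa t_3$. Permuting and conjugating the triple, we may assume $|a|\leq|b|\leq c$. Then $b\neq0$ and $t_1\geq t_2\geq t_3$. We claim that $Q=|\kappa|^2P$, where
\[
P=\big(1+2\sgn(ab)+2\sgn(ac)\big)\,t_2t_3+\big(1+2\sgn(bc)\big)\,t_1t_3+t_1t_2 .
\]
If $|a|<|b|<c$, this is the definition of the $W_j$. If two of the absolute values agree, then the two numbers agree. Such a pair contributes $1$ and $1$ to its two weights, instead of $2$ and $0$. These two weights multiply equal products, so the sum is unchanged, and the claim follows.

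If $b>0$, then $a+b>0$. Thus $s>c$, all the $t_j$ are positive, and
\[
P\geq3t_3(t_1-t_2)+t_1t_2>0.
\]
If $b<0$, then
\[
P=t_2t_3-t_1t_3+t_1t_2=t_2^2+(t_1-t_2)(t_2-t_3)\geq0 .
\]
Here $t_2>t_3$ because $b+c\neq0$, so $P=0$ exactly when $t_1=t_2=0$. This means $a=b$ and $2a+c=\pm a$. As $a+c\ne0$, it is equivalent to $a=b$ and $c=-3a$. In that case $p_1=p_2=0$.
\end{proof}

We arrive at the main result of this section.

\begin{thm}\label{ineq}
Let $T$ be a KY tensor on a unimodular metric Lie algebra $\g$. Then $\ker T$ is a subalgebra and
\[
\sigma(\g)\leq\sigma(\ker T).
\]
Equality holds if and only if $T[x,y]=3[Tx,y]$ for all $x,y\in\g$.
\end{thm}

\begin{proof}
Choose a left invariant eigenframe. The right side of \eqref{id} vanishes by unimodularity, so \eqref{beta} gives
\[
\sigma(\g)-\sigma(\ker T)=-\frac13{\sum}'\,Q(x,y,z).
\]
By Lemma \ref{positive} this is non-positive. It vanishes exactly when $C(x,y,z)=0$ for all triples other than those with $a_x=a_y$ and $a_z=-3a_x$. This is condition \eqref{graded}.
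\end{proof}

\begin{cor}\label{complex}
A unimodular complex Lie algebra with a Hermitian inner product and an invertible KY tensor is at most $2$-step nilpotent.
\end{cor}

\begin{proof}
Let $J$ be the complex structure. Since $\ad_{Jx}^2=-\ad_x^2$ and $J$ is orthogonal, $\sigma(\g)=0$. So equality holds in Theorem \ref{ineq}, and Lemma \ref{model} applies.
\end{proof}

\section{Completely solvable Lie algebras admitting KY 2-forms}

\subsection{Classification}
For completely solvable algebras, \eqref{real} is the reverse of the inequality in Theorem \ref{ineq}. Hence equality holds, and Lemma \ref{model} yields the following.

\begin{thm}\label{main}
Let $\g$ be a unimodular completely solvable metric Lie algebra, for instance a nilpotent one. A skew-symmetric endomorphism $T$ of $\g$ is KY if and only if $T[x,y]=3[Tx,y]$ for all $x,y\in\g$.

In that case $\g=\ker T\oplus\im T$ is an orthogonal direct sum of ideals, and $\im T$ is abelian or $2$-step nilpotent, with an orthogonal bi-invariant complex structure. \qed
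\end{thm}

To list the solutions, write
\begin{equation}\label{decomp}
\g=\RR^d\oplus\g_1\oplus\dots\oplus\g_q
\end{equation}
as an orthogonal direct sum of ideals, with $\RR^d$ abelian and each $\g_j$ irreducible and non-abelian. We say that $\g_j$ is \emph{of complex type} if it is $2$-step nilpotent and has an orthogonal bi-invariant complex structure $J$. In that case, let $T_j$ be equal to $3J$ on the center of $\g_j$ and to $J$ on its orthogonal complement. Del Barco and Moroianu proved that the space of KY tensors on such a $\g_j$ is $\RR T_j$, and that $T_j$ is not parallel \cite[Section 4]{dBM1}.

\begin{thm}\label{space}
Let $\g$ be a unimodular completely solvable metric Lie algebra, decomposed as in \eqref{decomp}. The space of KY tensors on $\g$ is
\[
\mathfrak{so}(d)\oplus\bigoplus_{\g_j\text{ of complex type}}\RR T_j .
\]
\end{thm}

\begin{proof}
The listed tensors are KY. Conversely, let $T$ be KY, so that \eqref{three} holds. Then $T$ preserves the center $\zz$ and each $\g_j'$. No non-zero central vector of $\g_j$ is orthogonal to $\g_j'$, since it would span an orthogonal direct factor. Hence $\RR^d=\zz\cap(\g')^\perp$, and this subspace is $T$-invariant.

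Let $x\in\g_j$ and $l\neq j$. By \eqref{three}, $[Tx,\g_l]=0$. Moreover, $\la Tx,\g_l'\ra=-\la x,T\g_l'\ra=0$. So the $\g_l$-component of $Tx$ is central and orthogonal to $\g_l'$, and therefore zero. Thus $T$ preserves every $\g_j$. If $T|_{\g_j}\neq0$, then Lemma \ref{model} and irreducibility show that $\g_j$ is of complex type. Hence $T|_{\g_j}\in\RR T_j$.
\end{proof}

\begin{rem}
It follows that a unimodular completely solvable Lie algebra has a non-zero KY tensor for some inner product if and only if it has a direct factor which is $\RR^2$ or a complex $2$-step nilpotent Lie algebra. This excludes, for every metric, the filiform algebras of dimension at least four and the non-abelian free nilpotent algebras of step at least three.
\end{rem}

\begin{rem}
In even dimension every left invariant conformal Killing-Yano $2$-form is KY \cite[Theorem 4.3]{AD1}. So in even dimension Theorem \ref{space} classifies these forms as well.
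\end{rem}

\subsection{Examples}
Neither hypothesis of Theorem \ref{main} can be dropped. The flat metric on the unimodular solvable algebra $\mathfrak e(2)$ has a parallel $2$-form whose kernel is not an ideal. The nearly K\"ahler structure on $SU(2)\times SU(2)$ is a non-parallel example on a unimodular group. Without unimodularity there are non-parallel examples of a different kind.

\begin{ex}
Let $\g$ have the orthonormal basis $\{e_1,e_2,f_0,f_1,f_2\}$ and the non-zero brackets
\begin{gather*}
[e_1,e_2]=\sqrt3\,e_2,\qquad[e_1,f_0]=3f_1,\qquad[e_1,f_1]=f_0,\\
[e_2,f_0]=3f_2,\qquad[e_2,f_1]=-\sqrt3\,f_2,\qquad[e_2,f_2]=f_0+\sqrt3\,f_1 .
\end{gather*}
This algebra is completely solvable, and $\tr\ad_{e_1}=\sqrt3$. Define a skew-symmetric $T$ by $Te_1=e_2$, $Tf_1=2f_2$ and $Tf_0=0$.

The plane $\mathfrak h$ spanned by $e_1,e_2$ is a totally geodesic subalgebra, on which $T$ is parallel. For $x\in\mathfrak h$, let $A_x$ and $S_x$ be the skew and symmetric parts of $\ad_x$ on the abelian ideal $V=\mathfrak h^\perp$. For $u,v\in V$ we have
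\[
\nabla_xv=A_xv,\qquad\nabla_vx=-S_xv,\qquad\nabla_uv=\sum_j\la S_{e_j}u,v\ra e_j .
\]
So \eqref{KY} reduces to the identity $[A_x,T]+TS_x=S_{Tx}$ on $V$. On $(f_0,f_1,f_2)$, both sides take the values $(2f_2,0,2f_0)$ for $x=e_1$, and $(-2f_1,-2f_0,0)$ for $x=e_2$. Hence $T$ is KY. It is not parallel, since $(\nabla_{e_1}T)f_0=-2f_2$, and its image is not an ideal.
\end{ex}

\section{The vector space of all KY 2-forms}

In this section $G$ is unimodular and completely solvable, and $\KY(G)$ denotes the space of all KY tensors on $G$, not necessarily left invariant. This space has finite dimension \cite[Theorem 5.2]{Semmelmann}, and $G$ acts on it by left translations. A common eigenvector of $G$ in $\KY(G)\otimes\CC$ has the form $e^\nu T_0$, where $\nu:G\to(\CC,+)$ is a homomorphism and $T_0$ is a left invariant complex tensor. We first restrict the possible $\nu$.

\begin{lem}\label{darboux}
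Let $\nu:G\to(\CC,+)$ be a homomorphism, and let $F$ be a non-zero complex polynomial on $\g$, viewed as a left invariant function on $TG$. If $e^\nu F$ is a first integral of the geodesic flow, then $\nu$ is real. If moreover $G$ is nilpotent, then $\nu=0$.
\end{lem}

\begin{proof}
The hypothesis says that $dF_v(\ad_v^*v)=-d\nu(v)F(v)$ for all $v\in\g$. Take $w\perp\g'$, and let $F_k$ be the non-zero homogeneous part of lowest degree of $u\mapsto F(w+u)$. Since $\ad_{w+u}^*(w+u)=\ad_w^*u+\ad_u^*u$, the terms of degree $k$ give
\[
(dF_k)_u(\ad_w^*u)=-d\nu(w)F_k(u).
\]
Hence $-d\nu(w)$ is a sum of $k$ eigenvalues of $\ad_w$. These are real, and they are zero in the nilpotent case. As $d\nu$ vanishes on $\g'$, the lemma follows.
\end{proof}

\begin{prop}\label{twist}
Let $\ell:G\to\RR$ be a homomorphism and let $T_0\neq0$ be a left invariant complex skew-symmetric tensor. If $e^{i\ell}T_0$ is KY, then $\ell=0$.
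\end{prop}

\begin{proof}
Suppose that the gradient $w$ of $\ell$ is non-zero. The function $e^{2i\ell}\la T_0v,T_0v\ra$ is a first integral, so $T_0^2=0$ by Lemma \ref{darboux}. Writing $T_0=T_1+iT_2$, we get
\[
T_1^2=T_2^2,\qquad T_1T_2=-T_2T_1.
\]
For $a>0$ let $E_a=\ker(T_1^2+a^2)$. Let $I_a$ and $J_a$ be equal to $T_1/a$ and $T_2/a$ on $E_a$, and to zero on $E_a^\perp$. Put
\[
K_a=J_aI_a,\qquad K=\sum_{a>0}K_a,\qquad R=\exp(\ell K/2).
\]
Then $K$ vanishes on $\kk=\ker T_1$. On $\kk^\perp$ it is an orthogonal complex structure which anticommutes with $T_1$ and $T_2$. The real and imaginary parts of $e^{i\ell}T_0$ are the KY tensors
\[
T=\cos\ell\;T_1-\sin\ell\;T_2=RT_1R^{-1},\qquad T'=\sin\ell\;T_1+\cos\ell\;T_2=RT_2R^{-1}.
\]
Both have eigenframes, obtained by applying $R$ to left invariant eigenframes of $T_1$ and $T_2$. By Lemma \ref{basic}, $\kk=\ker T$ is a subalgebra. Let $r=\dim\kk^\perp>0$.

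\emph{Step 1: $\tr(K\ad_w)=\frac r2|w|^2$.} The field $\tilde J_a=RJ_aR^{-1}$ is a linear combination of the spectral projections of $T'$, so $\dv\tilde J_a=0$ by Lemma \ref{basic}. Moreover, $T\tilde J_a=-aK_a$. Since $\la(\nabla_\cdot T)\cdot,\cdot\ra$ is a $3$-form,
\[
\sum_j\la(\nabla_wT)e_j,\tilde J_ae_j\ra=\sum_j\la(\nabla_{e_j}T)\tilde J_ae_j,w\ra=-a\la\dv K_a,w\ra .
\]
Now $\la\dv K_a,w\ra=-\dv(K_aw)+\sum_j\la K_a\nabla_{e_j}w,e_j\ra$. The first term vanishes because $K_aw$ is left invariant. The second vanishes because $K_a$ is skew and $\nabla w$ is symmetric. Thus $\tr((\nabla_wT)\tilde J_a)=0$.

At the identity of $G$ we have $\nabla_wT=[\nabla_w,T_1]-|w|^2T_2$, where $\nabla_w$ is regarded as an endomorphism of $\g$. Using $[T_1,J_a]=-2aK_a$, we obtain
\[
0=-2a\tr(K_a\nabla_w)+a|w|^2\dim E_a .
\]
Since $\nabla_w-\ad_w$ is symmetric, Step 1 follows by dividing by $2a$ and summing over $a$.

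\emph{Step 2.} We apply Lemma \ref{identity} to $T$ and its eigenframe $\F$ described above. For $x,y\in\F$ the bracket of the vector fields $x$ and $y$ equals $\mu_xy$, where $\mu$ is the left invariant tensor
\[
\mu_u=\ad_u+N_u,\qquad N_uv=\tfrac12\big(\la w,u\ra Kv-\la w,v\ra Ku\big).
\]
On $\kk$ the tensor $\mu$ is the Lie bracket. So, as in \eqref{beta}, $\beta=\sum_j\tr(\mu_{e_j}^2)-\sigma(\kk)$. Since $w\perp\g'$, we have $2\tr(\ad_uN_u)=\la w,u\ra\tr(K\ad_u)$. Also,
\[
4\tr(N_u^2)=-r\la w,u\ra^2-2\la w,u\ra\la w,K^2u\ra+\la w,Ku\ra^2 .
\]
Summing over an orthonormal basis and using Step 1, we find
\[
\beta=\sigma(\g)-\sigma(\kk)+\tfrac r2|w|^2+\tfrac14\big(-r|w|^2+3|Kw|^2\big).
\]
On the other hand, $\dv x=\frac12\la w,Kx\ra$ for $x\in\F$, so that $2\sum_{a_x\ne0}|\dv x|^2=\frac12|Kw|^2$. Identity \eqref{id} now reads
\[
\dv Y=\big(\sigma(\g)-\sigma(\kk)\big)+\tfrac r4|w|^2+\tfrac14|Kw|^2+\tfrac13{\sum}'\,Q .
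\]
By \eqref{real} and Lemma \ref{positive}, the right side is positive everywhere. But the components of $Y$ in a left invariant frame are $4\pi$-periodic functions of $\ell$. Thus $\la Y,w\ra=f(\ell)$ for a periodic function $f$, and $\dv Y=f'(\ell)$ by unimodularity. This is a contradiction.
\end{proof}

\begin{thm}\label{bounded}
Every bounded KY $2$-form on a unimodular completely solvable Lie group with a left invariant metric is left invariant.
\end{thm}

\begin{proof}
The bounded KY tensors form a finite dimensional representation of $G$ which preserves the supremum norm. It therefore preserves an inner product, and it is completely reducible. By Lie's theorem its complexification is spanned by common eigenvectors with unitary characters, that is, by tensors $e^{i\ell}T_0$ with $\ell$ real. Proposition \ref{twist} gives $\ell=0$.
\end{proof}

A Lie group with a lattice is unimodular \cite[Lemma 6.2]{Milnor}, and forms on a compact quotient lift to bounded forms. Theorems \ref{space} and \ref{bounded} then give the following.

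\begin{cor}\label{compact}
Let $G$ be a completely solvable Lie group with a left invariant metric, and let $\Lambda\subset G$ be a cocompact discrete subgroup. Every KY $2$-form on $\Lambda\backslash G$ is induced by a left invariant one. These forms make up a vector space of dimension $\frac{d(d-1)}2+k$, where $d$ is as in \eqref{decomp} and $k$ is the number of factors of complex type. \qed
\end{cor}

For irreducible nilpotent groups no growth condition is needed.

\begin{thm}\label{nil}
Let $G$ be a non-abelian nilpotent Lie group with a left invariant metric, and suppose that $\g$ is irreducible. Then every KY $2$-form on $G$ is left invariant. The space $\KY(G)$ has dimension one if $\g$ is of complex type, and it is zero otherwise. In particular, $\KY(G)=0$ if $G$ has step at least three.
\end{thm}

\begin{proof}
Since $\g$ is nilpotent, $\KY(G)\otimes\CC$ is a direct sum of generalized weight spaces, and each of them contains an eigenvector $e^\nu T_0$. The function $e^{2\re\nu}\la T_0v,\overline{T_0}v\ra$ is a non-zero first integral, so $\re\nu=0$ by Lemma \ref{darboux}. Then $\nu=0$ by Proposition \ref{twist}. Hence $\g$ acts on $\KY(G)$ by nilpotent endomorphisms.

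Suppose that some KY tensor is not left invariant. By Engel's theorem, the subspace of left invariant KY tensors is non-zero, and there is a KY tensor $T$ outside it whose class in the quotient is fixed by $G$. By Theorem \ref{space}, that subspace is spanned by an invertible tensor $T_0$. So left translation by $g\in G$ pulls $T$ back to $T+\ell(g)T_0$, where $\ell:G\to\RR$ is a non-zero homomorphism. It follows that $T-\ell T_0$ is left invariant.

Let $w$ be the gradient of $\ell$. Along the geodesic $\gamma(t)=\exp(tw)$ we have
\[
\la T\dot\gamma,T_0\dot\gamma\ra=\text{constant}+t\,|w|^2|T_0w|^2 .
\]
Both $T\dot\gamma$ and $T_0\dot\gamma$ are parallel, so $T_0w=0$, a contradiction. The remaining statements follow from Theorem \ref{space}.
\end{proof}

\begin{rem}
Theorem \ref{ineq} holds on every unimodular Lie algebra, but \eqref{real} can fail when some $\ad_x$ has non-real eigenvalues. We have not determined the KY $2$-forms on solvable groups of this kind in general.
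\end{rem}

\end{document}
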